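\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Interaction-independent matter-wave interferometers with trapped Feshbach molecules at the Heisenberg limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Interactions shift and wash out the fringes of existing interferometers with trapped Feshbach molecules. We construct theoretically a Ramsey-type and a Michelson-type scheme in which these effects are absent at any interaction strength and temperature. The lattice beam splitters are replaced by a closed-form modulation of the harmonic trap, which amplifies the center-of-mass motion while the cloud keeps its size. For an ideal gas this is impossible. For repulsive bosons in their ground state we prove it from the many-body Schr\"odinger equation in the limit of weak modulation. At finite modulation it holds exactly in ideal hydrodynamics, for every equation of state. The Ramsey fringe shows no interaction-induced frequency shift, phase shift, or decay. At zero temperature, the sensitivity of the Michelson-type scheme to a field gradient approaches the best value allowed for $N$ particles of a given spatial extent, a factor $\sqrt N$ beyond a conventional interferometer with perfect contrast. We also calculate how temperature and particle loss limit this gain.
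\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Interactions have long been recognized as the main limitation of interferometry with trapped Bose-Einstein condensates~\cite{Grond2010}. Recent experiments recover coherence by tuning the scattering length to zero~\cite{Petrucciani2025} or by lowering the density~\cite{Hough2026}. Interactions can also generate spin squeezing, and proposals for gravimetry exploit this in weakly interacting condensates~\cite{Szigeti2020,Williamson2026}.

Li \textit{et al.}~\cite{Li2024} took trapped interferometry into the strongly interacting regime with $^6$Li$_2$ Feshbach molecules. Already at a scattering length $a=487a_0$, their Ramsey fringe between two lattice bands was shifted from 9.27 to 9.096(33)~kHz, acquired a phase of $-0.20(2)\pi$, and started at a contrast of 0.44(3). All three effects grew with $a$. Their Michelson-type interferometer, operated up to $982a_0$, was limited by collisions between the two wave packets, which a symmetric trajectory does not remove. Later work has characterized the band relaxation~\cite{Wei2024} and the scattering halos~\cite{Chen2024} in more detail.

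In the present work, we remove these interaction effects without weakening the interaction, and we use the interaction to pass the shot-noise limit. Two ingredients are well known. First, the center of mass (c.m.) in a harmonic trap decouples from all other motion~\cite{Kohn1961,Dobson1994}, and it can be parametrically unstable~\cite{Castin1997,Garcia1999}. Second, squeezing an oscillator and then reversing the squeezing amplifies a signal applied in between~\cite{Yurke1986,Burd2019}. Motional squeezing has been realized with neutral atoms~\cite{Xin2021} and proposed for metrology with noninteracting condensates~\cite{Gietka2022}. Closest to our scheme is the parametric amplification of the c.m.\ mode of an ion crystal~\cite{Affolter2023}.

A gas has no rigid structure, and the modulation that squeezes its c.m.\ also drives its width. If both grow together, nothing is gained over independent particles spread across the same region. Our contribution is a pulse that separates the two motions, a proof that it does so in an interacting many-body system, and the resulting saturation of the Heisenberg bound at a given spatial extent. To our knowledge, no earlier scheme for a trapped gas combines this saturation with a signal that is exactly independent of the interaction. All results are analytical.

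Both interferometers use $N$ molecules of mass $m$ with the Hamiltonian
\begin{align}
H=\sum_i\Big\{&\frac{\bm p_i^2}{2m}+\frac m2\big[\omega_\perp^2(t)r_{\perp i}^2+\omega_z^2(t)z_i^2\big]\nonumber\\
&-F(t)z_i\Big\}+V .
\label{eq:H}
\end{align}
Here $F$ is the force from a field gradient, and $V$ is any interaction that depends only on relative positions. The unmodulated frequencies are $\omega_0$ (axial) and $\omega_{\perp0}$, and $\ell=\sqrt{\hbar/m\omega_0}$. With $Z=\sum_iz_i/N$, $P=\sum_ip_{zi}$, and $M=Nm$,
\begin{equation}
H=\frac{P^2}{2M}+\frac12M\omega_z^2Z^2-NFZ+H_r ,
\end{equation}
where $H_r$ describes all remaining coordinates, commutes with $Z$ and $P$, and does not contain $F$. The Heisenberg equations are therefore
\begin{equation}
\dot Z=P/M,\qquad \dot P=-M\omega_z^2(t)Z+NF(t).
\label{eq:cm}
\end{equation}
They also hold for the $2N$ constituent atoms, bound or not, if both spin states see the same potential.

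We write $Y=P/M\omega_0$. In thermal equilibrium, $Z$ and $Y$ are uncorrelated, with
\begin{equation}
\Delta Z_{\rm in}^2=\Delta Y_{\rm in}^2=\frac{\nu\ell^2}{2N},\qquad
\nu=\coth\frac{\hbar\omega_0}{2k_BT}.
\label{eq:input}
\end{equation}
The readout is $Y$. A quarter period of axial focusing, as used in Ref.~\cite{Li2024}, maps it exactly onto the centroid of the cloud. Finally, we distinguish the cloud size $s$ from the total extent $\sigma$:
\begin{equation}
\begin{aligned}
s^2&=\frac1N\sum_i\langle(z_i-Z)^2\rangle,\\
\sigma^2&=\frac1N\sum_i\langle z_i^2\rangle=\langle Z^2\rangle+s^2 .
\end{aligned}
\label{eq:sizes}
\end{equation}

\section{Ramsey-Type Interferometer}
\label{sec:ramsey}

\subsection{Pulse sequence}
\label{sec:pulse}

A pulse is specified by a smooth envelope $\kappa(\theta)\ge0$ on $0\le\theta\le2\pi n$, with $n$ an integer. The envelope vanishes near both ends, rises to a maximum $\kappa_m$, and falls again. Primes denote derivatives with respect to $\theta$. We define
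\begin{equation}
b^2(\theta)=1+4\kappa\sin2\theta-2\kappa'\cos^2\theta-4\kappa^2\cos^4\theta ,
\label{eq:b}
\end{equation}
with $\kappa$ and $\kappa'$ small enough that $b^2>0$. Time is related to $\theta$ by $\omega_0\,dt=b^2d\theta$. The trap frequencies during the pulse are
\begin{equation}
\omega_z^2=\frac{\omega_0^2}{b^2}-\frac{\ddot b}{b},\qquad
\omega_\perp^2=\omega_{\perp0}^2\,b-\sqrt b\,\frac{d^2}{dt^2}\frac1{\sqrt b}.
\label{eq:pulse}
\end{equation}
The waveform does not depend on $N$, $a$, or $T$. For a weak, slowly varying envelope, $\omega_z^2\simeq\omega_0^2(1+4\kappa\sin2\omega_0t)$.

In Sec.~\ref{sec:calc} we show that, for $F=0$, the pulse acts as
\begin{equation}
Z\to G(Z+KY),\qquad Y\to Y/G ,
\label{eq:map}
\end{equation}
with a gain $G$ and a small shear $K$ that satisfy
\begin{equation}
\ln G=2\int_0^{2\pi n}\!\kappa\cos^2\theta\,d\theta,\qquad |K|\le3\kappa_m .
\label{eq:gain}
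\end{equation}
The gain grows exponentially with the pulse length, whereas $b$ stays close to unity.

The Ramsey sequence starts from an equilibrium cloud displaced by $z_0$. One pulse is applied, the trap is held static for an interference time $\tau$, and the pulse is then played backward.

\subsection{Absence of interaction effects}
\label{sec:fringe}

The backward pulse is the inverse of Eq.~(\ref{eq:map}) conjugated by $Y\to-Y$, so it multiplies $Y$ by $G$. The hold maps $Y$ to $Y\cos\omega_0\tau-Z\sin\omega_0\tau$. Composing the three steps gives the operator identity
\begin{equation}
Y_{\rm out}=Y_{\rm in}\cos\omega_0\tau-G^2(Z_{\rm in}+KY_{\rm in})\sin\omega_0\tau .
\label{eq:ramsey}
\end{equation}
Neither this identity nor the initial c.m.\ state contains $V$. The whole distribution of the readout is thus independent of the interaction, and its mean is
\begin{equation}
\langle Y_{\rm out}\rangle=-G^2z_0\sin\omega_0\tau .
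\label{eq:fringe}
\end{equation}
We compare this fringe with the four characteristics analyzed in Ref.~\cite{Li2024}.

(1) Interference frequency: It equals the single-particle level spacing, here that of the harmonic trap. There is no shift at any order in $a$.

(2) Phase shift: None arises during the pulses, because Eq.~(\ref{eq:map}) already includes the full interaction.

(3) Maximal contrast: The fringe amplitude equals its noninteracting value. Collisions conserve $P$, so scattered molecules still contribute fully to the signal.

(4) Contrast decay rate: It is zero, however inhomogeneous the density is and however fast the gas thermalizes.

At a zero crossing, the single-shot uncertainty of $\varphi=\omega_0\tau$ is $\Delta Y_{\rm in}/G^2z_0$. After the first pulse, the oscillation amplitude is $z_m=Gz_0$ and the c.m.\ spread is
\begin{equation}
\Delta Z=G\sqrt{1+K^2}\,\Delta Z_{\rm in}.
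\label{eq:spread}
\end{equation}
In terms of these lengths,
\begin{equation}
\delta\varphi=\frac{\nu\ell^2\sqrt{1+K^2}}{2Nz_m\Delta Z}.
\end{equation}
This is $G$ times smaller than for an ordinary dipole oscillation of amplitude $z_m$.

\subsection{Cloud size at varying interaction strengths}
\label{sec:size}

The interaction does not enter the signal, but it decides how much space the interferometer needs. We consider three cases.

(1) Ideal gas: Each of the $N-1$ orthonormal relative axial coordinates evolves in the same way as $\sqrt N Z$. Starting from the ground state, this gives
\begin{equation}
s^2=(N-1)\Delta Z^2
\label{eq:ideal}
\end{equation}
for any modulation. The cloud grows in proportion to $G$.

(2) Interacting bosons, weak modulation: Let $N\ge2$, $\omega_{\perp0}>2\omega_0$, and $V=g\sum_{i<j}v(|\bm r_i-\bm r_j|)$. The pair potential $v$ is smooth, nonnegative, not identically zero, and vanishes beyond the distance $\ell$. Choose $\kappa(\theta)=\epsilon k(\epsilon\theta)$ with $\epsilon=1/2\pi n$ and a fixed envelope $k$ on $[0,1]$. Then $\ln G=\int_0^1k+O(\epsilon)$, so any gain is available. We prove the following statement.

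\textit{For every $g>0$, with at most finitely many exceptions in any bounded interval, a gas that starts in the ground state of $H_r$ remains in that state up to a phase and an error $O(\epsilon)$. Its size obeys $s^2=s_0^2+O(\epsilon)$, where $s_0$ is the ground-state value. Both estimates hold throughout the sequence and uniformly in $\tau$.}

The exceptional couplings do not depend on $k$. The constants in the error terms depend on $N$, $V$, $k$, and the trap. No mean-field approximation is made, and $g$ need not be small. The trap of Ref.~\cite{Li2024} has $\omega_{\perp0}/\omega_0=4.3$ and $\ell\simeq1.3\times10^5a_0$, so this class of potentials covers all scattering lengths studied there.

(3) Hydrodynamic gas, finite modulation: \textit{For any equation of state and temperature, the equations of ideal hydrodynamics in the trap~(\ref{eq:pulse}) have the exact solution}
\begin{equation}
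\rho(r_\perp,z,t)=\rho_0\big(\sqrt b\,r_\perp,\,z/b\big),
\label{eq:density}
\end{equation}
\textit{where $\rho_0$ is the equilibrium density and $z$ is measured from the c.m.} Hence $s(t)=b(t)s(0)$ for arbitrarily large $G$, and the cloud is back in its equilibrium shape after each pulse.

The mechanism is a detuning. The drive at $2\omega_0$ is parametrically resonant with the c.m., and in an ideal gas it is also resonant with the breathing mode. In a long Thomas-Fermi condensate, the lowest even axial modes lie instead at $\sqrt{5/2}\,\omega_0$ and $\sqrt7\,\omega_0$~\cite{Stringari1998}. The detuning is then about $0.4\omega_0$ and does not shrink with $N$.

\subsection{Analytical calculations}
\label{sec:calc}

\textit{Action of the pulse.} We solve $\ddot u+\omega_z^2u=0$ by setting $u=b\,y(\theta)$. Since $\dot\theta=\omega_0/b^2$, we have $\ddot u=\ddot b\,y+\omega_0^2y''/b^3$. With Eq.~(\ref{eq:pulse}), the equation of motion becomes
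\begin{equation}
y''+b^2y=0 .
\label{eq:hill}
\end{equation}
Following von Neumann and Wigner~\cite{Neumann1929}, we prescribe a solution and read off the coefficient. Let
\begin{equation}
y_1=A\cos\theta,\qquad A=\exp\Big(2\int_0^\theta\kappa\cos^2\vartheta\,d\vartheta\Big).
\end{equation}
Then $y_1'=A(2\kappa\cos^3\theta-\sin\theta)$, and
\begin{equation}
y_1''=(4\kappa^2\cos^4\theta+2\kappa'\cos^2\theta-4\kappa\sin2\theta-1)\,y_1 ,
\end{equation}
which is Eq.~(\ref{eq:hill}) with the choice~(\ref{eq:b}). A second solution is
\begin{equation}
y_2=\frac{\sin\theta}{A}+y_1\int_0^\theta\frac{2\kappa\sin2\vartheta}{A^2}\,d\vartheta ,
\label{eq:y2}
\end{equation}
because $(y_2/y_1)'=1/y_1^2$.

Let $K$ be the integral in Eq.~(\ref{eq:y2}) over the whole pulse. From the start to the end, $(y_1,y_1')$ goes from $(1,0)$ to $(G,0)$, and $(y_2,y_2')$ goes from $(0,1)$ to $(GK,1/G)$. Since $b=1$ near both ends, this proves Eq.~(\ref{eq:map}). Integration by parts gives $K=\int(\kappa A^{-2})'\cos2\theta\,d\theta$. As $A^{-2}$ decreases from 1, we obtain $|K|\le\int|\kappa'|\,d\theta+\kappa_m=3\kappa_m$.

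\textit{Absence of a many-body resonance.} To prove statement (2), we set $\hbar=m=\omega_0=1$. Let $H_0(g)$ be the unmodulated $H_r$, with ground state $\psi_0$ and energy $E_0(g)$. We first show that $E_0+2$ is an eigenvalue only for isolated $g$.

The interaction is bounded, and $H_0(0)$ has compact resolvent. For such a self-adjoint family, all eigenvalues can be labeled as real-analytic functions $E_j(g)$, with analytic eigenvectors (Ref.~\cite{Kato}, Theorem VII-3.9). The bosonic ground state is always nondegenerate, so $E_0(g)$ is one of these functions. Since $v\ge0$, each $E_j$ is nondecreasing. On a bounded interval of $g\ge0$, only finitely many branches can therefore reach $E_0+2$. By analyticity, it suffices to show that no function $E_j-E_0-2$ vanishes identically.

Such a branch would have excitation energy 2 at $g=0$. Because $\omega_{\perp0}>2$, its state would contain two axial quanta and no radial ones. In terms of single-particle ladder operators $a_i$, the symmetric two-quantum states are generated by $\sum_ia_i^{\dagger2}$ and $(\sum_ia_i^\dagger)^2$. Exactly one combination leaves the c.m.\ unexcited,
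\begin{equation}
|B\rangle=\frac1{\sqrt{2(N-1)}}\sum_{l=1}^{N-1}c_l^{\dagger2}|0\rangle ,
\end{equation}
where the $c_l$ are orthonormal relative modes. We choose $c_1=(a_1-a_2)/\sqrt2$.

Let $v_j$ be the expectation value of $v(|\bm r_1-\bm r_2|)$ with $j$ quanta in $c_1$ and no radial excitation. In $|B\rangle$, the expectation value of this pair potential is $[v_2+(N-2)v_0]/(N-1)$. Summing over the $N(N-1)/2$ pairs, first-order perturbation theory gives
\begin{equation}
\frac{d(E_B-E_0)}{dg}\Big|_{g=0}=\frac N2(v_2-v_0).
\label{eq:slope}
\end{equation}
The ratio of the probability densities with two and zero quanta in $c_1$ is $[(z_1-z_2)^2-1]^2/2$. It is at most $1/2$ on the support of $v$. Thus $v_2\le v_0/2$, and the slope~(\ref{eq:slope}) is strictly negative. No branch is identically resonant, as required.

\textit{Bound on the internal excitation.} Fix a nonresonant $g$. Integrating Eq.~(\ref{eq:b}), with the $\sin2\theta$ term integrated by parts, gives $\theta=t+O(\epsilon)$ over the whole pulse. Expanding Eq.~(\ref{eq:pulse}) then yields
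\begin{equation}
H_r(t)=H_0+\epsilon k(\epsilon t)\sin(2t)\,Q+\epsilon^2Q_2(t).
\end{equation}
Here $Q=2\sum_i(z_i-Z)^2+(\omega_{\perp0}^2-2)\sum_ir_{\perp i}^2$, and $Q_2$ is a quadratic form in the coordinates with uniformly bounded coefficients. We define
\begin{equation}
\chi(t)=\frac1{2i}\Big[\frac{e^{2it}}{E_0-2-H_0}-\frac{e^{-2it}}{E_0+2-H_0}\Big]Q\psi_0 .
\end{equation}
The first resolvent exists because $E_0$ is the lowest eigenvalue, and the second because $g$ is nonresonant. By construction, $(i\partial_t+E_0-H_0)\chi=\sin(2t)Q\psi_0$.

The trial state $\phi=e^{-iE_0t}[\psi_0+\epsilon k(\epsilon t)\chi]$ therefore has the residual
\begin{align}
R&\equiv(i\partial_t-H_r)\phi\nonumber\\
&=\epsilon^2e^{-iE_0t}\big[ik_1\chi-k^2\sin(2t)Q\chi-Q_2(\psi_0+\epsilon k\chi)\big],
\end{align}
where $k_1$ is the derivative of $k$. All derivatives of $V$ are bounded, so $V$ preserves the domain of every power of the oscillator Hamiltonian. Iterating the eigenvalue and resolvent equations then shows that $\psi_0$ and $\chi$ are Schwartz functions.

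We use the norm $\|f\|_t^2=\langle f|H_r(t)|f\rangle$. For small $\epsilon$ it is uniformly equivalent to the oscillator energy norm, and so it controls both $\langle f|f\rangle$ and all second moments. With $C$ denoting constants independent of $\epsilon$, we have $\|R\|_t\le C\epsilon^2$. Equation~(\ref{eq:pulse}) also gives $|\langle f|\dot H_r|f\rangle|\le C\epsilon\|f\|_t^2$.

The difference $\delta=\psi-\phi$ from the exact state $\psi$ obeys $i\dot\delta=H_r\delta-R$, with $\delta(0)=0$. Consequently,
\begin{equation}
\frac d{dt}\|\delta\|_t^2\le C\epsilon\|\delta\|_t^2+2\|R\|_t\|\delta\|_t .
\end{equation}
Gr\"onwall's inequality gives $\|\delta\|_t\le C\epsilon^2t\,e^{C\epsilon t}$. The pulse lasts a time $O(1/\epsilon)$, so $\psi-e^{-iE_0t}\psi_0$ is $O(\epsilon)$ in this norm. The static hold conserves the norm of the error. The same estimate applies to the backward pulse, which multiplies the incoming error by a bounded factor. This proves statement (2).

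\textit{Hydrodynamic solution.} For statement (3), we combine the scaling ansatz~\cite{Castin1996,Kagan1996} and its inverse engineering~\cite{Chen2010} with the fact that divergence-free flow does not probe the equation of state~\cite{Griffin1997}. Let the fluid element initially at $x_\alpha$ move to $b_\alpha(t)x_\alpha$, with $b_z=b$ and $b_x=b_y=b^{-1/2}$. This map preserves volume. The continuity and entropy equations are satisfied if each element keeps its density and entropy, and hence its pressure $\Pi$.

In equilibrium, $\partial\Pi/\partial x_\alpha=-m\rho_0\omega_{\alpha0}^2x_\alpha$. The pressure force per particle at later times is thus $m\omega_{\alpha0}^2x_\alpha/b_\alpha$, and the Euler equation reduces to
\begin{equation}
\ddot b_\alpha+\omega_\alpha^2(t)\,b_\alpha=\omega_{\alpha0}^2/b_\alpha .
\end{equation}
These conditions are exactly Eq.~(\ref{eq:pulse}). The flow is also irrotational, and each element keeps its local chemical potential, whose equilibrium gradient is $-m\omega_{\alpha0}^2x_\alpha$. The superfluid equation therefore gives the same conditions. The solution holds in two-fluid hydrodynamics as well, with both components moving together.

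\section{Michelson-Type Interferometer}
\label{sec:michelson}

\subsection{Pulse sequence}

The Michelson-type interferometer of Ref.~\cite{Li2024} measures the impulse $p=\int F\,dt$ of a gradient pulse, applied when the arms are $L=130~\mu$m apart. The phase is $pL/\hbar$. With perfect contrast and no loss, the shot-noise uncertainty would be $\hbar/(\sqrt NL)$.

We measure the same quantity by applying the forward and backward pulses with $z_0=0$ and $\tau=0$. The first pulse takes the place of the splitter and delocalizes the cloud as a whole over the range $\Delta Z$. The gradient imprints the phase $NpZ/\hbar$, and the second pulse recombines the paths.

Let $u=by_1$ during the first pulse. At the midpoint, $u=G$ and $\dot u=0$. The solution therefore continues symmetrically and ends with $u=1$, $\dot u=0$. Equation~(\ref{eq:cm}) gives $d(uP-M\dot uZ)/dt=NFu$, and hence
\begin{equation}
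P_{\rm out}=P_{\rm in}+N\int F(t)u(t)\,dt .
\label{eq:michelson}
\end{equation}
This identity holds for any interaction, initial state, and strength of the gradient. For a short gradient pulse at the midpoint, the signal is $NGp$. The output noise equals the input noise, so the detector does not have to resolve the squeezed quadrature.

\subsection{Sensitivity at varying interaction strengths}

The single-shot uncertainty is $\delta p=\Delta P_{\rm in}/NG$. Equation~(\ref{eq:input}) implies $\Delta P_{\rm in}\Delta Z_{\rm in}=\nu\hbar/2$. Together with Eqs.~(\ref{eq:sizes}) and (\ref{eq:spread}), this gives the exact result
\begin{equation}
\delta p=\frac{\nu\hbar\sqrt{1+K^2}}{2N\sqrt{\sigma^2-s^2}},
\label{eq:sens}
\end{equation}
where $\sigma$ and $s$ are taken at the midpoint.

We compare it with all other schemes of the same extent. An impulse acts as $\exp(ip\sum_iz_i/\hbar)$. Any unbiased estimate obeys $\delta p^2\ge1/\mathcal F$, where the quantum Fisher information $\mathcal F$ is convex in the state and at most $4\,{\rm Var}(\sum_iz_i)/\hbar^2$~\cite{Braunstein1994,Pezze2009}. This variance is at most $N\sigma^2$ for a product state. For any state it is at most $N^2\sigma^2$, since $(\sum_iz_i)^2\le N\sum_iz_i^2$. The standard quantum limit for unentangled particles and the Heisenberg limit are thus
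\begin{equation}
\delta p_{\rm SQL}=\frac{\hbar}{2\sqrt N\sigma},\qquad
\delta p_{\rm HL}=\frac{\hbar}{2N\sigma}.
\end{equation}
A perfect conventional interferometer with narrow arms has $\sigma=L/2$ and reaches $\delta p_{\rm SQL}$.

For an ideal gas at $T=0$, Eqs.~(\ref{eq:ideal}) and (\ref{eq:sens}) give $\delta p=\sqrt{1+K^2}\,\delta p_{\rm SQL}$ at every gain. Squeezing alone brings no advantage.

For an interacting gas at $T=0$, statement (2) of Sec.~\ref{sec:size} gives $s\to s_0$ as $\epsilon\to0$, while $K\to0$. Therefore
\begin{equation}
\lim_{\epsilon\to0}\frac{\delta p}{\delta p_{\rm HL}}=\sqrt{1+\frac{2Ns_0^2}{G^2\ell^2}} .
\label{eq:HL}
\end{equation}
This ratio tends to one for large $G$. The scheme thus attains the Heisenberg limit, including its prefactor, at every nonexceptional coupling. At finite modulation, the hydrodynamic solution gives the same expression multiplied by at most $\sqrt{1+9\kappa_m^2}$, which is 1.011 for $\kappa_m=0.05$.

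As an example, we take the most strongly interacting cloud of Ref.~\cite{Li2024} ($a=3426a_0$, $N=7500$) and $\sigma=L/2=65~\mu$m. At $T=0$ and without loss, $\delta p$ lies 7\% above the Heisenberg limit and about 80 times below $\delta p_{\rm SQL}$. The parameters are listed in the Appendix.

\subsection{Thermal clouds and particle loss}
\label{sec:limits}

Equations~(\ref{eq:ramsey}) and (\ref{eq:michelson}) do not require a condensate. Temperature leaves the mean signals unchanged and enters Eq.~(\ref{eq:sens}) only through $\nu$ and $s$. At the reported temperature of our example, $\nu=49$, and the hydrodynamic solution gives $\delta p\simeq0.6\,\delta p_{\rm SQL}$.

That solution neglects viscosity, and we have not proved its stability at finite modulation. It requires a short mean free path, which favors strong interactions. At $3426a_0$ the reported value is $6.3~\mu$m, compared with Thomas-Fermi radii of 60 and $14~\mu$m. Deviations from ideal flow would enlarge $s$, but they cannot change the signal or the noise at a given $G$.

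Molecules that leave the trap do add noise. Let $I=\sum_iq_i$ with $q_i=up_{zi}-m\dot uz_i$, so that $I=P$ at both ends of the sequence. For $F=0$, the Hamiltonian conserves $I$. Uniform one-body loss at a rate $\Gamma$ damps the one-body part of $I^2$ at the rate $\Gamma$ and its two-body part at $2\Gamma$. Hence
\begin{equation}
\frac{d\langle I^2\rangle}{dt}=-2\Gamma\langle I^2\rangle+\Gamma\Big\langle\sum_iq_i^2\Big\rangle .
\end{equation}

We estimate the last term for a small lost fraction and a weak, nearly flat envelope $\kappa$. With $t$ measured from the midpoint, $u\simeq Ge^{-\kappa\omega_0|t|}\cos\omega_0t$. The c.m.\ contributes only $I^2/N$ to $\sum_iq_i^2$. The remainder averages to $NG^2me_z\,e^{-2\kappa\omega_0|t|}$, where $e_z$ is the axial kinetic plus trap energy per molecule in the c.m.\ frame. Integrating over both pulses gives
\begin{equation}
\frac{\delta p^2}{\delta p_{\rm SQL}^2}\simeq
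\frac{\nu^2\sigma^2}{N(\sigma^2-s^2)}+\frac{4\Gamma me_z\sigma^2}{\kappa\omega_0\hbar^2}.
\label{eq:loss}
\end{equation}

In the weak trap of Ref.~\cite{Li2024}, the second term is significant. An assumed lifetime of 20~s gives $\delta p\approx6\,\delta p_{\rm SQL}$, so the gain over a perfect conventional interferometer would be lost. The sensitivity would still match that of a lossless $130$-$\mu$m interferometer with 17\% contrast, at 3.5 times the largest scattering length of the reported Michelson fringes. At fixed chemical potential, $e_z$, and $\sigma/s$, the loss term falls as $\omega_0^{-3}$. For a compact sensor with $\omega_0=2\pi\times80$~Hz, the same lifetime gives $\delta p\approx0.4\,\delta p_{\rm SQL}$, provided the cloud follows Eq.~(\ref{eq:density}).

Large gain also demands an accurate trap. A fractional error $\eta$ in $\omega_z$ acts as a force $-2\eta m\omega_z^2Z$ in Eq.~(\ref{eq:michelson}). It adds noise of relative size about $\eta G^2/\kappa$, so $G=160$ and $\kappa=0.05$ require $\eta\lesssim10^{-6}$. Anharmonicity must be comparably small across the extent $\sigma$.

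\section{Conclusions}

We have constructed Ramsey-type and Michelson-type interferometers for a harmonically trapped gas whose readout statistics are exactly independent of the interaction. They are free of the frequency shift, pulse phase shift, dephasing, and collisional loss of contrast found with lattice beam splitters. The interaction instead keeps the cloud compact while its c.m.\ is delocalized. For repulsive bosons at zero temperature, we proved that this brings the gradient sensitivity to the Heisenberg limit. The schemes measure trap frequencies and uniform forces, and they have yet to be tested experimentally. Our estimates indicate that their performance will be set by temperature, trap lifetime, and trap quality.

\appendix
\section{Interferometer parameters}

Table~\ref{tab} evaluates Eqs.~(\ref{eq:spread}) and (\ref{eq:loss}) with $K$ neglected. The values $N=7500$, $\mu/h=737$~Hz, $k_BT/h=453$~Hz, and $\omega_0/2\pi=18.5$~Hz are those of Ref.~\cite{Li2024} at $a=3426a_0$. We use the Thomas-Fermi size $s^2=2\mu/7m\omega_0^2$, an envelope $\kappa=0.05$, and a pulse duration $t_p\simeq\ln G/\kappa\omega_0$. The last row assumes $\Gamma^{-1}=20$~s and $e_z/h=200$~Hz, about twice the trap energy $\mu/7h$. These two values are illustrative. The last column has the same mean trap frequency as the others. Its oblate geometry is covered by statement (3) of Sec.~\ref{sec:size}, but not by statement (2).

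\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
$\omega_0/2\pi$ (Hz) & 18.5 & 18.5 & 80\\
$k_BT/h$ (Hz) & 0 & 453 & 453\\
\hline
$\nu$ & 1 & 49 & 11.4\\
$\ell$ ($\mu$m) & 6.7 & 6.7 & 3.2\\
$s$ ($\mu$m) & 23 & 23 & 5.3\\
$\sigma$ ($\mu$m) & 65 & 65 & 7.4\\
$G$ & 1100 & 160 & 59\\
$t_p$ (s) & 1.2 & 0.87 & 0.16\\
\hline
$\delta p/\delta p_{\rm SQL}$, no loss & 0.012 & 0.60 & 0.19\\
$\delta p/\delta p_{\rm SQL}$, with loss & 5.9 & 5.9 & 0.37\\
\hline
\end{tabular}
\caption{Calculated parameters of the Michelson-type scheme. In each column, $\delta p_{\rm SQL}$ refers to the extent $\sigma$ of that column.}
\label{tab}
\end{table}

\begin{thebibliography}{99}
\bibitem{Grond2010} J. Grond, U. Hohenester, I. Mazets, and J. Schmiedmayer, New J. Phys. \textbf{12}, 065036 (2010).
\bibitem{Petrucciani2025} T. Petrucciani \textit{et al.}, arXiv:2504.17391.
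\bibitem{Hough2026} E. Hough, T. Rahman, F. Tschirhart, and S. Gupta, arXiv:2605.27777.
\bibitem{Szigeti2020} S. S. Szigeti, S. P. Nolan, J. D. Close, and S. A. Haine, Phys. Rev. Lett. \textbf{125}, 100402 (2020).
\bibitem{Williamson2026} L. A. Williamson, K. Gill, A. J. Groszek, M. J. Davis, and S. Haine, arXiv:2604.10948.
\bibitem{Li2024} C. Li, Q. Liang, P. Paranjape, R. Wu, and J. Schmiedmayer, Phys. Rev. Research \textbf{6}, 023217 (2024), arXiv:2402.05092.
\bibitem{Wei2024} F. Wei \textit{et al.}, arXiv:2412.07496.
\bibitem{Chen2024} Y. Chen \textit{et al.}, arXiv:2412.17319.
\bibitem{Kohn1961} W. Kohn, Phys. Rev. \textbf{123}, 1242 (1961).
\bibitem{Dobson1994} J. F. Dobson, Phys. Rev. Lett. \textbf{73}, 2244 (1994).
\bibitem{Castin1997} Y. Castin and R. Dum, Phys. Rev. Lett. \textbf{79}, 3553 (1997).
\bibitem{Garcia1999} J. J. Garc\'ia-Ripoll, V. M. P\'erez-Garc\'ia, and P. Torres, Phys. Rev. Lett. \textbf{83}, 1715 (1999).
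\bibitem{Yurke1986} B. Yurke, S. L. McCall, and J. R. Klauder, Phys. Rev. A \textbf{33}, 4033 (1986).
\bibitem{Burd2019} S. C. Burd \textit{et al.}, Science \textbf{364}, 1163 (2019).
\bibitem{Xin2021} M. Xin, W. S. Leong, Z. Chen, Y. Wang, and S.-Y. Lan, Phys. Rev. Lett. \textbf{127}, 183602 (2021).
\bibitem{Gietka2022} K. Gietka, arXiv:2205.07468.
\bibitem{Affolter2023} M. Affolter \textit{et al.}, Phys. Rev. A \textbf{107}, 032425 (2023).
\bibitem{Stringari1998} S. Stringari, Phys. Rev. A \textbf{58}, 2385 (1998).
\bibitem{Neumann1929} J. von Neumann and E. Wigner, Phys. Z. \textbf{30}, 465 (1929).
\bibitem{Kato} T. Kato, \textit{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1976).
\bibitem{Castin1996} Y. Castin and R. Dum, Phys. Rev. Lett. \textbf{77}, 5315 (1996).
\bibitem{Kagan1996} Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A \textbf{54}, R1753 (1996).
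\bibitem{Chen2010} X. Chen \textit{et al.}, Phys. Rev. Lett. \textbf{104}, 063002 (2010).
\bibitem{Griffin1997} A. Griffin, W.-C. Wu, and S. Stringari, Phys. Rev. Lett. \textbf{78}, 1838 (1997).
\bibitem{Braunstein1994} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. \textbf{72}, 3439 (1994).
\bibitem{Pezze2009} L. Pezz\`e and A. Smerzi, Phys. Rev. Lett. \textbf{102}, 100401 (2009).
\end{thebibliography}

\end{document}
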